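\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\UU}{\mathbb U^I}
\newcommand{\U}{\mathcal U}
\newcommand{\uu}{\mathfrak u}
\newcommand{\C}{\mathcal C^1}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short construction of the tree-valued Fleming--Viot\\ dynamics with mutation and selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Depperschmidt, Greven and Pfaffelhuber constructed the tree-valued Fleming--Viot dynamics with mutation and selection (TFVMS) as the solution of a well-posed martingale problem on marked ultrametric measure spaces. We give a short proof of their theorem, with all its path and Markov properties, and of the convergence of Moran models.

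The proof rests on two estimates. Uniqueness follows from a Gronwall inequality for the law of a finite sample. Compactness follows because the mean number of families in a large enough sample is a supermartingale, even under selection. No dual process, graphical construction or result on the neutral tree-valued process is used.

\medskip\noindent
\emph{AMS subject classifications.} Primary 60K35, 60J25; secondary 60J68, 92D10.

\noindent
\emph{Key words.} Tree-valued Fleming--Viot dynamics, martingale problem, metric measure space, Moran model, selection.
\end{abstract}

\section{Introduction}

A population under resampling, mutation and selection carries a genealogical tree whose leaves are marked by types, and this tree changes as the population evolves. For an infinite neutral population, Greven, Pfaffelhuber and Winter (2013) described the evolving tree as a diffusion of ultrametric measure spaces. Mutation and selection were added by Depperschmidt, Greven and Pfaffelhuber (2012), cited below as [DGP]. Their main theorem states that the corresponding martingale problem is well posed and that its solution is a continuous Feller process whose states are compact trees at all positive times.

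There are two difficulties. Under selection, the law of a sample is driven by the laws of larger samples, so the moment equations do not close. Moreover, the state space is not locally compact: distances may become large, or the population may break up into ever smaller families. Earlier work has followed three routes.

First, [DGP] approximate by Moran models. They prove uniqueness with a function-valued dual process, and continuity with a calculus of first and second order operators. For compactness they compare ancestral lines in a graphical construction with a birth and death process, couple descendants with a Wright--Fisher diffusion, and apply a compact containment theorem of Greven, Pfaffelhuber and Winter (2013). Grieshammer (2019) gives another tightness criterion, in terms of a family of measure-valued processes.

Second, one can construct the trees pathwise from a lookdown system. This was done by Gufler (2018) for neutral populations, and by Blancas et al.\ (2023) for branching populations with selection and competition.

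Third, Depperschmidt, Greven and Pfaffelhuber (2024) derive existence from duality. Their examples have locally compact state spaces, and the extension to genealogies is left to later work.

In the present paper we keep the Moran approximation and replace the tools of the first route by two estimates.

\begin{itemize}
\item[$\blacktriangleright$] Let $\delta_n(t)$ be the total variation distance between the laws of an $n$-sample at time $t$ under two solutions with the same initial law. Neutral evolution does not increase this distance, and selection of strength $\alpha$ involves only two more individuals. Hence $\delta_n(t)\le\alpha n\int_0^t\delta_{n+2}(s)\,ds$, which forces $\delta_n=0$.
\item[$\blacktriangleright$] Split the population into families and let $d_n$ be the chance that the $n$th individual sampled belongs to a family not seen before. Resampling at rate $\gamma$ lowers the mean number of families in an $n$-sample at rate $\gamma\binom n2d_n$. Selection raises it at rate at most $\alpha n\,d_{n+1}$. Since $d_{n+1}\le d_n$, this number is a supermartingale for large $n$. It controls large distances, small families and the total number of families at once.
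\end{itemize}

Several ingredients have a history. The iteration in the first estimate is the classical one for mean-field hierarchies; see Spohn (1980). The family count is the occupancy statistic studied by Karlin (1967), and the rates $\gamma\binom n2$ and $\alpha n$ are those of the ancestral selection graph of Krone and Neuhauser (1997). Covering a tree by the families that descend from a slightly earlier time goes back to Evans (2000) and Greven, Pfaffelhuber and Winter (2013). The transposition argument in Lemma~\ref{l:gen} is from [DGP]. As outside input we use only the basic topology of the state space (Proposition~\ref{p:top}) and textbook results. The Girsanov formula and the equilibrium results of [DGP] are not treated here.

\medskip\noindent\emph{Outline.} Section~\ref{s:moran} defines the Moran models and Section~\ref{s:results} states the results. The two estimates are derived in Sections~\ref{s:moments} and~\ref{s:families}, and the theorems are proved in Section~\ref{s:proofs}.

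\section{Moran models with mutation and selection}\label{s:moran}

Fix a compact metric space $I$ of types, rates $\gamma>0$ and $\vartheta,\alpha\ge0$, a stochastic kernel $\beta$ on $I$, and a continuous fitness function $\chi\colon I\times I\times\R_+\to[0,1]$.

A configuration $x=(r,u)$ of $N$ individuals consists of a pseudo-ultrametric $(r_{ij})$ on $\{1,\dots,N\}$ and types $u_1,\dots,u_N\in I$. Put $\chi_{kl}(x)=\chi(u_k,u_l,r_{kl})$. The map $\theta_{kl}$ replaces individual $l$ by a copy of $k$: it changes $u_l$ to $u_k$, and $r_{il}$ to $r_{ik}$ for all $i\ne l$.

\begin{definition}[Tree-valued Moran model]
The process $X=X^N$ on configurations of $N$ individuals evolves as follows.
\begin{itemize}
\item[$\blacktriangleright$] \emph{Growth}: each $r_{ij}$ with $i\ne j$ increases at speed $2$.
\item[$\blacktriangleright$] \emph{Mutation}: at rate $\vartheta$, each type $u_k$ is redrawn from $\beta(u_k,\cdot)$.
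\item[$\blacktriangleright$] \emph{Resampling and selection}: for $k\ne l$, the state $x$ jumps to $\theta_{kl}x$ at rate
\[
\frac\gamma2+\frac\alpha N f_k(x),\qquad f_k:=\frac1N\sum_{j=1}^N\chi_{kj}\in[0,1].
\]
\end{itemize}
\end{definition}

\begin{remark}[Forms of selection]
We need neither symmetry nor differentiability of $\chi$. In particular, haploid selection is the case where $\chi$ depends only on its first argument. The diploid rates above are those of [DGP, Section~6.1]. Omitting the terms $j=k,l$ from $f_k$, as in their Section~2.1, only changes the $O(1/N)$ error in Lemma~\ref{l:gen}.
\end{remark}

\section{Results}\label{s:results}

\subsection{State space}

Let $\UU$ be the set of triples $\uu=(U,r,\mu)$, where $(U,r)$ is a complete separable ultrametric space and $\mu$ is a probability measure on $U\times I$ whose marginal on $U$ has full support. Triples related by an isometry preserving measure and types are identified. Let $\nu^\uu$ be the law of the distances and types of an i.i.d.\ sequence drawn from $\mu$. In the marked Gromov-weak topology, $\uu_k\to\uu$ means $\nu^{\uu_k}\Rightarrow\nu^\uu$. We write $\UU_c$ for the set of $\uu$ with $U$ compact.

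\begin{definition}[Families]
The closed balls of radius $a>0$ partition $U$ into sets of positive mass, which we call \emph{$a$-families}. Set
\begin{align*}
w_a(\uu)&:=\nu^\uu(r_{12}>a),\\
b_a(\uu)&:=\text{the number of $a$-families},\\
v_{a,\delta}(\uu)&:=\text{the total mass of those $a$-families which have mass at most }\delta.
\end{align*}
\end{definition}

The following facts are Theorems 1--3 of Depperschmidt, Greven and Pfaffelhuber (2011) and Proposition~7.1 of Greven, Pfaffelhuber and Winter (2009), restricted to the closed subspace of ultrametric spaces. They are stated there with open balls, which gives an equivalent condition.

\begin{proposition}[Topology of $\UU$]\label{p:top}
The law $\nu^\uu$ determines $\uu$, and $\UU$ is Polish. A set $\Gamma\subseteq\UU$ is relatively compact if and only if
\[
\lim_{a\to\infty}\sup_\Gamma w_a=0\qquad\text{and}\qquad\lim_{\delta\to0}\sup_\Gamma v_{a,\delta}=0\quad\text{for all }a>0.
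\]
\end{proposition}

\subsection{Martingale problem}

Let $\C_n$ be the set of bounded continuous functions on $\R_+^{\binom n2}\times I^n$ with bounded continuous first derivatives in the distances. We regard them as functions of the first $n$ individuals of a sequence, and write $\|\cdot\|$ for the supremum norm. For bounded measurable $\phi$ put $\Phi^\phi(\uu)=\la\nu^\uu,\phi\ra$, and let $\Pi^1=\{\Phi^\phi:\phi\in\bigcup_n\C_n\}$.

If $\phi\in\C_n$ and $\rho^n$ deletes the first $n$ individuals of a sequence, then $\Phi^\phi\Phi^\psi=\Phi^{\phi\cdot(\psi\circ\rho^n)}$. So $\Pi^1$ is an algebra of bounded continuous functions containing the constants. Each $\C_n$ has a countable measure-determining subset, so countably many elements of $\Pi^1$ separate points. In particular, $\Pi^1$ separates probability measures on $\UU$.

\begin{definition}[Generator of the TFVMS]
For $\phi\in\C_n$ set $\Omega\Phi^\phi:=\Phi^{A\phi}$, where
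\begin{equation}\label{e:A}
\begin{gathered}
A\phi:=D\phi+\vartheta\sum_{k\le n}(\beta_k\phi-\phi)+\frac\gamma2\sum_{\substack{k,l\le n\\k\ne l}}(\phi\circ\theta_{kl}-\phi)+S\phi,\\
D\phi:=2\sum_{i<j\le n}\frac{\partial\phi}{\partial r_{ij}},\qquad
S\phi:=\alpha\sum_{k\le n}(\chi_{k,n+1}-\chi_{n+1,n+2})\,\phi,
\end{gathered}
\end{equation}
and $\beta_k$ applies the kernel $\beta$ to $u_k$. A c\`adl\`ag process $\U$ in $\UU$ solves the $(\P_0,\Omega,\Pi^1)$-martingale problem if $\U_0$ has law $\P_0$ and $\Phi(\U_t)-\int_0^t\Omega\Phi(\U_s)\,ds$ is a martingale for every $\Phi\in\Pi^1$.
\end{definition}

We call $\beta$ \emph{continuous} if $u\mapsto\beta(u,\cdot)$ is weakly continuous. Our first result is Theorem~1 of [DGP].

\begin{theorem}[Well-posedness]\label{T1}
For every probability measure $\P_0$ on $\UU$, the $(\P_0,\Omega,\Pi^1)$-martingale problem has a solution $\U$, which is unique in law. Moreover:
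\begin{itemize}
\item[(a)] almost surely, $t\mapsto\U_t$ is continuous;
\item[(b)] almost surely, $\U_t\in\UU_c$ for all $t>0$;
\item[(c)] if $\beta$ is continuous, then $\uu\mapsto\E[f(\U_t)\mid\U_0=\uu]$ is continuous for every bounded continuous $f$;
\item[(d)] $\U$ is strong Markov;
\item[(e)] for $\phi\in\C_n$ and $\psi=\phi\cdot(\phi\circ\rho^n)$, the quadratic variation of $\Phi^\phi(\U)$ is
\[
[\Phi^\phi(\U)]_t=\gamma\sum_{k,l=1}^n\int_0^t\la\nu^{\U_s},\psi\circ\theta_{k,n+l}-\psi\ra\,ds.
\]
\end{itemize}
\end{theorem}

\begin{remark}[Continuity of $\beta$]
This assumption is implicit in [DGP], where mutation is taken to preserve continuous test functions. It cannot be dropped from (c). Indeed, let $I=[0,1]$, $\alpha=0<\vartheta$ and $\beta(u,\cdot)=\delta_{\mathbf 1\{u>0\}}$, and start from a single point of type $u$. The expected type at time $t>0$ is $e^{-\vartheta t}u+(1-e^{-\vartheta t})\mathbf 1\{u>0\}$, which is discontinuous in $u$. All other assertions are proved for arbitrary kernels.
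\end{remark}

\subsection{Convergence of Moran models}

Giving each individual mass $1/N$ and identifying points at distance zero turns a configuration $x$ into an element $\uu(x)$ of $\UU$. Put $\U^N_t=\uu(X^N_t)$. We say that $X^N_0$ is \emph{sampled from} $\U_0$ if, given $\U_0$, it has the law of the first $N$ individuals under $\nu^{\U_0}$. In that case $\U^N_0\Rightarrow\U_0$, because empirical measures converge almost surely. Our second result contains Theorem~3 of [DGP].

\begin{theorem}[Convergence]\label{T2}
Assume that $\beta$ is continuous and $\U^N_0\Rightarrow\U_0$, or that $\beta$ is arbitrary and each $X_0^N$ is sampled from $\U_0$. Then $\U^N\Rightarrow\U$ in the Skorohod topology.
\end{theorem}

\section{Moment equations}\label{s:moments}

\begin{proposition}[Uniqueness at fixed times]\label{p:uniq}
Two solutions of the martingale problem with the same initial law have the same one-dimensional distributions.
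\end{proposition}

\begin{proof}
For solutions $\U$ and $\U'$ put $\sigma_t=\E\nu^{\U_t}-\E\nu^{\U'_t}$. Then $\sigma_0=0$ and
\begin{equation}\label{e:mom}
\la\sigma_t,\phi\ra=\int_0^t\la\sigma_s,A\phi\ra\,ds,\qquad\phi\in\C_n.
\end{equation}
This is all we use. Let $\delta_n(t)\le2$ be the total variation norm of the marginal of $\sigma_t$ on the first $n$ individuals. It is the supremum of $\la\sigma_t,\phi\ra$ over $\phi\in\C_n$ with $\|\phi\|\le1$, and hence is measurable in $t$.

On $\C_n$ we have $A=D+\lambda(J-1)+S$, where $\lambda=\vartheta n+\gamma\binom n2$ and $J$ is a Markov kernel on $n$ individuals. The function $S\phi$ depends on $n+2$ individuals, and $\|S\phi\|\le\alpha n\|\phi\|$.

Fix $t$ and $\phi\in\C_n$ with $\|\phi\|\le1$. For $s\le t$ let $\phi_s(r,u)=e^{\lambda s}\phi((r_{ij}+2(t-s))_{i<j},u)$, so that $\partial_s\phi_s=(\lambda-D)\phi_s$. By \eqref{e:mom}, $\sigma_s$ is weakly continuous in $s$. Applying \eqref{e:mom} along a partition of $[0,t]$ and letting the mesh tend to zero therefore gives
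\[
e^{\lambda t}\la\sigma_t,\phi\ra=\int_0^t\la\sigma_s,(\partial_s+A)\phi_s\ra\,ds=\int_0^t\la\sigma_s,\lambda J\phi_s+S\phi_s\ra\,ds.
\]
Taking the supremum over $\phi$,
\[
e^{\lambda t}\delta_n(t)\le R(t):=\int_0^te^{\lambda s}\bigl(\lambda\delta_n(s)+\alpha n\,\delta_{n+2}(s)\bigr)\,ds.
\]
Hence $(e^{-\lambda t}R(t))'\le\alpha n\,\delta_{n+2}(t)$ almost everywhere, and so
\[
\delta_n(t)\le\alpha n\int_0^t\delta_{n+2}(s)\,ds.
\]
After $k$ iterations, $\delta_n(t)\le2(\alpha t)^k\,n(n+2)\cdots(n+2k-2)/k!$. If $2\alpha t<1$, this tends to zero by the ratio test. Thus $\sigma_t=0$ for such $t$ and, restarting, for all $t$. Since $\Pi^1$ separates measures, the claim follows.
\end{proof}

\section{The tree-valued Moran model}\label{s:families}

Throughout, $N\ge m:=2+\lceil4\alpha/\gamma\rceil$. For a function $\phi$ of configurations, let $\overline\phi$ be its average over all $N!$ relabellings. If $\phi$ depends only on the first $n$ individuals, then $\overline\phi$ is its mean over a sample without replacement, so
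\begin{equation}\label{e:repl}
|\overline\phi(x)-\Phi^\phi(\uu(x))|\le n^2\|\phi\|/N.
\end{equation}

The jump rates of $X$ are bounded, so Dynkin's formula applies to bounded functions with a bounded derivative along the growth. By the \emph{drift} of such a function we mean the integrand that compensates it to a martingale. The dynamics commutes with relabelling, so the drift of $\overline\phi$ is the average of the drift of $\phi$.

Let $\phi$ depend only on the first $n$ individuals. A replacement $\theta_{kl}$ with $l>n$ does not change $\phi$. For $l\le n<k$ we have $\phi\circ\theta_{kl}=\phi\circ\tau_{kl}$, where $\tau_{kl}$ transposes the labels $k$ and $l$, so the constant rate $\gamma/2$ contributes nothing on average. Hence resampling and selection contribute to the drift of $\overline\phi$ exactly the average of
\begin{equation}\label{e:key}
\sum_{\substack{k,l\le n\\k\ne l}}\Bigl(\frac\gamma2+\frac\alpha Nf_k\Bigr)(\phi\circ\theta_{kl}-\phi)+\frac\alpha N\sum_{l\le n<k\le N}f_k\cdot(\phi\circ\theta_{kl}-\phi).
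\end{equation}

\subsection{Convergence of generators}

\begin{lemma}[Drift of polynomials]\label{l:gen}
For $\phi\in\C_n$, the drift of $\overline\phi(X_t)$ is $\Omega\Phi^\phi(\U^N_t)+O(1/N)$, uniformly in the configuration.
\end{lemma}

\begin{proof}
Let $N\ge n+2$. Growth, mutation and the first sum in \eqref{e:key} give $\overline{A\phi-S\phi}+O(1/N)$. In the second sum, $f_k\cdot(\phi\circ\theta_{kl})=(f_l\phi)\circ\tau_{kl}$, so its average is
\[
\alpha\,\frac{N-n}N\sum_{l\le n}\overline{(f_l-f_{n+1})\phi}.
\]
By symmetry, $\overline{\chi_{lj}\phi}=\overline{\chi_{l,n+1}\phi}$ and $\overline{\chi_{n+1,j}\phi}=\overline{\chi_{n+1,n+2}\phi}$ for all $j>n+1$. So the display equals $\overline{S\phi}+O(1/N)$. Now apply \eqref{e:repl} to $A\phi$.
\end{proof}

\subsection{Bounds on the number of families}

For $a\ge0$, the relation $r_{ij}\le a$ splits a configuration into its $a$-families. Let $K^a_n$ be the number of $a$-families represented among the first $n$ individuals, and let $\kappa^a_n=\overline{K^a_n}$. This is nonincreasing in $a$, and $\kappa^a_N(x)=b_a(\uu(x))$ for $a>0$.

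\begin{proposition}[Family counts are supermartingales]\label{p:super}
Let $a,s\ge0$ and $m\le n\le N$. Then
\[
Y_n(t):=\kappa_n^{a+2(t-s)}(X_t),\qquad t\ge s,
\]
is a supermartingale. Moreover, $\E Y_N(s+h)\le C(h)<\infty$ for all $h>0$, where $C(h)$ depends only on $h$, $\alpha$ and $\gamma$.
\end{proposition}

\begin{proof}
The threshold $a+2(t-s)$ grows at the same speed as the distances. Hence the families change only at replacements, and the drift of $Y_n$ is the average of \eqref{e:key} with $\phi=K_n$; we omit the threshold from the notation.

The difference $d_n=\kappa_n-\kappa_{n-1}$ is the probability that the $n$th individual sampled lies in none of the families of the first $n-1$. By exchangeability, $d_{n+1}\le d_n$ for $n<N$. Put $d_{N+1}=0$.

For $k,l\le n$, the function $K_n\circ\theta_{kl}$ counts the families of $\{1,\dots,n\}\setminus\{l\}$. So $K_n\circ\theta_{kl}-K_n$ is nonpositive, with average $-d_n$. For $l\le n<k$, this difference is at most the indicator that $k$ lies in none of the families of $1,\dots,n$, which has average $d_{n+1}$. Since $0\le f_k\le1$ and $n\ge m$, the drift of $Y_n$ is at most
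\[
-\frac\gamma2n(n-1)\,d_n+\alpha n\,d_{n+1}\le-\frac\gamma4n(n-1)\,d_n\le0.
\]
This proves the first claim.

Put $y_k(t)=\E Y_k(t)\in[0,k]$. For $k\ge m$ and $t\ge s$, the drift bound gives
\[
\frac\gamma4k(k-1)\int_t^{t+h}(y_k-y_{k-1})(z)\,dz\le y_k(t).
\]
Divide by $\frac\gamma4k(k-1)h$ and sum over $m<k\le n$. Since $y_n$ is nonincreasing and $y_m\le m$, we obtain
\begin{equation}\label{e:boot}
y_n(t+h)\le m+\frac4{\gamma h}\sum_{k=m+1}^n\frac{y_k(t)}{k(k-1)}.
\end{equation}
Inserting $y_k(s)\le k$ yields $y_n(s+h)\le m+4(\gamma h)^{-1}\log n$. Inserting this in turn into \eqref{e:boot}, with $t=s+h$, bounds $y_N(s+2h)$ by a convergent series that does not involve $N$.
\end{proof}

\subsection{Compact containment}

The family counts are comparable to the quantities in Proposition~\ref{p:top}. For $2\le n\le N$ and $a,\delta>0$, evaluating $w$ and $v$ at $\uu(x)$,
\begin{equation}\label{e:comp}
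w_a\le\kappa^a_n-1\le n\,w_a,\qquad\qquad\frac n2\,v_{a,1/(2n)}\le\kappa_n^a\le\frac1\delta+n\,v_{a,\delta}.
\end{equation}
The first pair follows by averaging $\mathbf 1\{r_{12}>a\}\le K^a_n-1\le\sum_{j=2}^n\mathbf 1\{r_{1j}>a\}$, because $\mathbf 1\{r_{12}>a\}$ has average $\frac N{N-1}w_a$. For the second pair, a sampled individual from a family of mass at most $1/(2n)$ is the only sampled member of that family with probability at least $1/2$. On the other hand, at most $1/\delta$ families have mass above $\delta$.

\begin{proposition}[Compact containment]\label{p:cc}
Assume that the laws of $\U^N_0$ are tight, and let $T,\eta,a>0$. There are $M<\infty$ and a compact set $\Gamma\subseteq\UU$ such that, for all $N$,
\begin{itemize}
\item[(i)] $\P(b_a(\U^N_t)\le M\text{ for all }t\in[a/4,T])\ge1-\eta$;
\item[(ii)] $\P(\U^N_t\in\Gamma\text{ for all }t\in[0,T])\ge1-\eta$.
\end{itemize}
\end{proposition}

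\begin{proof}
We use three times the maximal inequality $\P(\sup_{t\ge t_0}Y(t)>c)\le\E Y(t_0)/c$ for nonnegative supermartingales. Put $h=a/4$.

(i) For $s\in\{0,h,2h,\dots\}$ and $t\in[s+h,s+2h]$ we have $b_a(\U^N_t)\le\kappa_N^{2(t-s)}(X_t)$. The right side is a supermartingale with mean at most $C(h)$ at time $s+h$. At most $T/h$ such intervals cover $[h,T]$, so the event in (i) fails with probability at most $TC(h)/(hM)$.

(ii) By tightness and Proposition~\ref{p:top}, $\E w_R(\U^N_0)\to0$ as $R\to\infty$ and $\E v_{a/2,\delta}(\U^N_0)\to0$ as $\delta\to0$, uniformly in $N$.

\emph{Large distances.} For $t\le T$, \eqref{e:comp} gives $w_{R+2T}(\U^N_t)\le\kappa_m^{R+2t}(X_t)-1$. This nonnegative supermartingale has initial mean at most $m\,\E w_R(\U^N_0)$. Hence $\sup_{t\le T}w_R(\U^N_t)\to0$ in probability as $R\to\infty$, uniformly in $N$.

\emph{Small families.} For $t\le h$ and $m\le n\le N$, \eqref{e:comp} gives
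\[
v_{a,1/(2n)}(\U^N_t)\le\frac2n\,\kappa_n^{a/2+2t}(X_t).
\]
This supermartingale has initial mean at most $2/\sqrt n+2\,\E v_{a/2,1/\sqrt n}(\U^N_0)$. For $n>N$ the left side vanishes. On $[h,T]$ we use $v_{a,\delta}\le\delta b_a$ and (i). Hence $\sup_{t\le T}v_{a,\delta}(\U^N_t)\to0$ in probability as $\delta\to0$, uniformly in $N$.

We can therefore choose $R_j$ and $\delta_j>0$ such that, for every $N$, the path $(\U^N_t)_{t\le T}$ stays in
\[
\Gamma_j=\{w_{R_j}\le1/j,\ v_{1/j,\delta_j}\le1/j\}
\]
with probability at least $1-2^{-j}\eta$. Since $v_{a,\delta}$ decreases in $a$ and increases in $\delta$, Proposition~\ref{p:top} shows that $\bigcap_{j\ge1}\Gamma_j$ has compact closure.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{s:proofs}

We use two general results from Ethier and Kurtz (1986). They apply because $\UU$ is Polish and $\Pi^1$ is a point-separating algebra of bounded continuous functions containing the constants.

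\begin{itemize}
\item[(T)] (Theorems 3.9.1 and 3.9.4.) A sequence of c\`adl\`ag processes $\U^N$ is tight if it satisfies compact containment and, for each $\Phi\in\Pi^1$, the process $\Phi(\U^N)$ is uniformly within $o(1)$ of a process whose drift is bounded uniformly in $N$.
\item[(U)] (Theorem 4.4.2.) If the initial law of a solution always determines its one-dimensional distributions, then solutions are unique in law. If, in addition, there are c\`adl\`ag solutions whose laws $\P_\uu$ depend measurably on the starting point $\uu$, then every c\`adl\`ag solution is strong Markov.
\end{itemize}

Uniqueness follows from (U) and Proposition~\ref{p:uniq}. For existence, take Moran models as in Theorem~\ref{T2} with $\U_0$ of law $\P_0$; sampled initial states are always available. We show that they are tight and that every limit point solves the martingale problem. By uniqueness, this also proves Theorem~\ref{T2}.

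\medskip\noindent\emph{Step 1: Tightness and (a).}
By (T), \eqref{e:repl}, Lemma~\ref{l:gen} and Proposition~\ref{p:cc}(ii), the sequence $\U^N$ is tight. Let $\U$ be a limit point. A jump of $X^N$ alters only one individual, so for $\phi\in\C_n$ the jumps of $\Phi^\phi(\U^N)$ are at most $2n\|\phi\|/N$. Hence $\Phi^\phi(\U)$ is almost surely continuous. Countably many such functions separate points, so $\U$ is almost surely continuous.

\medskip\noindent\emph{Step 2: The martingale property.}
Let $\phi\in\C_n$, $s<t$ and $Z(\omega)=\prod_iF_i(\omega_{s_i})$, with finitely many $s_i\le s$ and bounded continuous $F_i$. By \eqref{e:repl} and Lemma~\ref{l:gen},
\begin{equation}\label{e:mart}
\E\Bigl[Z(\U^N)\Bigl(\Phi^\phi(\U^N_t)-\Phi^\phi(\U^N_s)-\int_s^t\Phi^{A\phi}(\U^N_z)\,dz\Bigr)\Bigr]=O(1/N).
\end{equation}
If $\beta$ is continuous, then so is $A\phi$. The functional in \eqref{e:mart} is then bounded, and continuous at every continuous path. So its mean under $\U$ is zero, and $\U$ is a solution.

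For an arbitrary kernel we use sampled initial states. Then the law $\pi^N_z$ of the type of a random individual at time $z$ has an initial value $\pi_0$ that does not depend on $N$. By \eqref{e:key} with $n=1$, for bounded measurable $g\ge0$ on $I$,
\[
\la\pi^N_z,g\ra\le\la\pi_0,g\ra+\int_0^z\la\pi^N_y,Qg\ra\,dy,\qquad Qg:=\vartheta\beta g+\alpha g.
\]
By iteration, $\pi^N_z\le\varrho:=\pi_0e^{tQ}$ for all $z\le t$, and this bound passes to the limit $\U$. Given $\varepsilon>0$, Lusin's theorem provides a closed set $F\subseteq I$ with $\varrho(I\setminus F)<\varepsilon$ on which $\beta$ is continuous. By Tietze's theorem, $A\phi$ agrees on $\{u_1,\dots,u_n\in F\}$ with a continuous function of $n+2$ individuals that is bounded by $\|A\phi\|$. Substituting this function for $A\phi$ changes the mean in \eqref{e:mart} by at most $2nt\|Z\|\|A\phi\|\varepsilon$, both for $\U^N$ and for $\U$. Pass to the limit as before, and then let $\varepsilon\to0$.

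\medskip\noindent\emph{Step 3: Proof of (b).}
The set
\[
\{b_a\le M\}=\{\uu:\nu^\uu(r_{ij}>a\text{ for all }i<j\le M+1)=0\},\qquad M\in\mathbb N,
\]
is closed, by the Portmanteau theorem. Hence so is the set of c\`adl\`ag paths that stay in it during $(a/4,T)$, and Proposition~\ref{p:cc}(i) passes to the limit on this interval. Thus, almost surely, $b_{1/j}(\U_t)<\infty$ for all $j\in\mathbb N$ and all $t>1/(4j)$. For every $t>0$, the complete space $\U_t$ is therefore totally bounded, and so compact.

\medskip\noindent\emph{Step 4: Proof of (c) and (d).}
Let $\P^N_\uu$ be the law of $\U^N$ with initial state sampled from $\uu$. It is measurable in $\uu$ and converges to $\P_\uu$. So $\P_\uu$ is measurable in $\uu$, and (U) gives (d).

Let $\beta$ be continuous and $\uu_k\to\uu$. Choose $N_1<N_2<\cdots$ such that, in the Prohorov metrics, $\P^{N_k}_{\uu_k}$ is within $1/k$ of $\P_{\uu_k}$ and its initial law is within $1/k$ of $\delta_{\uu_k}$. Theorem~\ref{T2}, applied along $(N_k)$, gives $\P^{N_k}_{\uu_k}\Rightarrow\P_\uu$. Hence $\P_{\uu_k}\Rightarrow\P_\uu$. Together with (a), this implies (c).

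\medskip\noindent\emph{Step 5: Proof of (e).}
Let $\Phi=\Phi^\phi$, so that $\Phi^2=\Phi^\psi\in\Pi^1$. Comparing It\^o's formula for the continuous semimartingale $\Phi(\U)$ with the martingale problem for $\Phi^2$ gives
\[
[\Phi(\U)]_t=\int_0^t(\Omega\Phi^2-2\Phi\,\Omega\Phi)(\U_s)\,ds.
\]
The two factors of $\psi$ depend on the blocks $\{1,\dots,n\}$ and $\{n+1,\dots,2n\}$. Apart from resampling between the blocks, each term of $A\psi$ acts on one factor only; a selection term also involves the individuals $2n+1$ and $2n+2$. Since individuals are sampled independently, these terms integrate to $2\Phi\,\Omega\Phi$. What remains is
\[
\frac\gamma2\sum_{k,l=1}^n\la\nu^{\U_s},\psi\circ\theta_{k,n+l}+\psi\circ\theta_{n+k,l}-2\psi\ra.
\]
Exchanging the two blocks shows that both directions contribute equally, which gives (e). \qed

\section*{Appendix: Notation}

\begin{itemize}\setlength{\itemsep}{0pt}
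\item[$\blacktriangleright$] $\gamma,\vartheta,\alpha$; $\beta,\chi$: rates; mutation kernel and fitness function (Section~\ref{s:moran}).
\item[$\blacktriangleright$] $X^N$, $\U^N$, $\U$: labelled Moran model, its tree, and the TFVMS (Sections~\ref{s:moran} and~\ref{s:results}).
\item[$\blacktriangleright$] $w_a$, $b_a$, $v_{a,\delta}$: distance tail, number of families, mass of small families (Section~\ref{s:results}).
\item[$\blacktriangleright$] $\overline\phi$, $\kappa^a_n$: average over relabellings, mean number of families in a sample (Section~\ref{s:families}).
\end{itemize}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Blancas, A., Gufler, S., Kliem, S., Tran, V. C. and Wakolbinger, A. (2023). Evolving genealogies for branching populations under selection and competition. \emph{Ann. Appl. Probab.} \textbf{33}. arXiv:2106.16201.
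\item Depperschmidt, A., Greven, A. and Pfaffelhuber, P. (2011). Marked metric measure spaces. \emph{Electron. Commun. Probab.} \textbf{16} 174--188.
\item Depperschmidt, A., Greven, A. and Pfaffelhuber, P. (2012) [DGP]. Tree-valued Fleming--Viot dynamics with mutation and selection. \emph{Ann. Appl. Probab.} \textbf{22} 2560--2615.
\item Depperschmidt, A., Greven, A. and Pfaffelhuber, P. (2024). Duality and the well-posedness of a martingale problem. \emph{Theor. Popul. Biol.} \textbf{159}. arXiv:1904.01564.
\item Ethier, S. N. and Kurtz, T. G. (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley, New York.
\item Evans, S. N. (2000). Kingman's coalescent as a random metric space. In \emph{Stochastic Models (Ottawa, 1998)} 105--114. Amer. Math. Soc., Providence, RI.
\item Greven, A., Pfaffelhuber, P. and Winter, A. (2009). Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees). \emph{Probab. Theory Related Fields} \textbf{145} 285--322.
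\item Greven, A., Pfaffelhuber, P. and Winter, A. (2013). Tree-valued resampling dynamics: Martingale problems and applications. \emph{Probab. Theory Related Fields} \textbf{155} 789--838.
\item Grieshammer, M. (2019). Measure representation of evolving genealogies. arXiv:1907.13506.
\item Gufler, S. (2018). Pathwise construction of tree-valued Fleming--Viot processes. \emph{Electron. J. Probab.} \textbf{23}, no.~42, 1--58.
\item Karlin, S. (1967). Central limit theorems for certain infinite urn schemes. \emph{J. Math. Mech.} \textbf{17} 373--401.
\item Krone, S. M. and Neuhauser, C. (1997). Ancestral processes with selection. \emph{Theor. Popul. Biol.} \textbf{51} 210--237.
\item Spohn, H. (1980). Kinetic equations from Hamiltonian dynamics: Markovian limits. \emph{Rev. Modern Phys.} \textbf{52} 569--615.
\end{list}

\end{document}
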